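\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sx}{\mathbb{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Screening and likelihood approximation for max-stable processes in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Max-stable processes with positive continuous densities have no non-trivial Markov structure, and their likelihood is a sum over all partitions of the observation sites. Estimation is therefore usually based on pairwise likelihoods, and conditional simulation is limited to few sites.

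We prove that Brown--Resnick processes are nevertheless Markov up to a stretched exponential error. If the variogram grows with exponent $\alpha\in(0,2)$, then discarding all observations at distance more than $r$ changes optimal predictions by at most $C\exp(-cr^{\alpha/(1+\alpha)})$ in mean square. This holds for every set of observation sites and however strong the dependence is. For non-degenerate designs the same rate bounds the conditional mutual information, and the Kullback--Leibler error and the information loss per site of the Vecchia likelihood. Consequently, for data generated by the model, the full likelihood at $n$ sites can be approximated in quasi-polynomial time, and posterior and conditional distributions are reproduced using polylogarithmically many neighbours per site.
\end{abstract}

\section{Introduction}

Brown--Resnick processes \cite{BR,KSH} are a standard model for extremes in space and time. Their density at $n$ sites is a sum over all partitions of the sites. Direct evaluation stops at about a dozen sites \cite{CHG}, and stochastic algorithms reach about twenty \cite{HDRG}. The same sum governs the conditional distribution of the process given $n$ observations \cite{DE13,DER}, so prediction meets the same obstacle as estimation. Following Padoan, Ribatet and Sisson \cite{PRS}, Davis, Kl\"uppelberg and Steinkohl \cite{DKS} replace the likelihood by a product of bivariate densities over nearby pairs, and they study the resulting estimates on an increasing space-time domain; see also Huser and Davison \cite{HD}. Dombry, Engelke and Oesting \cite{DEO} treat the full likelihood for independent replicates at a fixed set of sites.

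In other spatial models large likelihoods are handled through conditional independence. This route appears to be closed here. Papastathopoulos and Strokorb \cite{PS} showed that if a max-stable vector has a positive continuous density, then conditional independence of subvectors given the remaining components forces their independence. Together with the cost of the likelihood, this is one of the arguments of Huser, Opitz and Wadsworth \cite{HOW} for giving up max-stable models. Huser, Stein and Zhong \cite{HSZ} nevertheless obtained good numerical results with the approximation of Vecchia \cite{Vecchia}, which conditions each observation on a few neighbours only. They proved that its Kullback--Leibler error is monotone in the number of neighbours, but gave no rate.

What is missing is a \emph{screening effect}: near observations should make remote ones irrelevant. For Gaussian processes there is a theory of this effect, based on linear prediction; see Stein \cite{Stein} and Sch\"afer, Katzfuss and Owhadi \cite{SKO}. It does not follow from the mixing bounds of Dombry and Eyi-Minko \cite{DE12}, because conditioning can create long-range dependence. For example, the differences of a standard Gaussian white noise are $1$-dependent, yet their prediction variance given $r$ past values exceeds its limit by $1/(r+1)$.

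In this paper we prove screening for Brown--Resnick processes. Let $\alpha\in(0,2)$ be the growth exponent of the variogram and put
\[
\kappa=\frac{\alpha}{1+\alpha}.
\]
Theorem~\ref{screen} shows that for \emph{every} set of observation sites, finite or infinite, sparse or dense, the observations beyond distance $r$ improve the prediction of a bounded local statistic by at most $Ce^{-cr^\kappa}$. No weak dependence or stationarity is assumed. No exponent larger than $\alpha$ is possible. Theorem~\ref{markov} gives the same rate for the conditional mutual information. For the Vecchia density $f^{(r)}$ with radius $r$, on $n$ non-degenerate sites in any order, we obtain
\[
\KL(f\,\|\,f^{(r)})\le Cne^{-cr^\kappa},\qquad
\E\|\nabla\log f-\nabla\log f^{(r)}\|^2\le Cne^{-cr^\kappa}
\]
(Theorems~\ref{vecchia} and~\ref{efficiency}). By the first bound, the full log-likelihood of typical data can be approximated to any inverse polynomial accuracy in $\exp\{(\log n)^{O(1)}\}$ operations (Corollary~\ref{compute}). By the second, a likelihood whose cost is linear in $n$ retains all but an arbitrarily small amount of the Fisher information per site.

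The proof does not use the sum over partitions. We lower the logarithm of the process by a function that vanishes near the target and grows exponentially away from it, and then add independent spectral functions. This leaves the law almost unchanged, keeps the values near the target, and overwrites the remote ones. An observer who has only the near data can carry out this operation, and so can imitate an observer who has all the data. For a constant shift the operation is the classical max-self-decomposability of Gerritse \cite{Gerritse}. Exponential weights go back to Combes and Thomas \cite{CT}. Recovery maps built from an invariant dynamics are used in quantum information theory to bound conditional mutual information \cite{BLMT,RSCA}. Our estimate for a Gaussian shift is the one behind the Gaussian mechanism of differential privacy \cite{DR}.

Section~\ref{model} fixes the model, and Section~\ref{lik} recalls the full and the Vecchia likelihood. The screening theorem is proved in Section~\ref{screening}. Section~\ref{convergence} contains the approximate Markov property and its computational consequences, and Section~\ref{eff} treats efficiency.

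\section{Description of the model}\label{model}

We write $x=(\boldsymbol s,t)\in\R^D$, $D=d+1$, for a point in space and time, $|x|$ for its maximum norm and $\|x\|$ for its Euclidean norm. The index set $\Sx\subset\R^D$ is countable; for a process with continuous paths it may be taken dense. Put $\Sx_r(x)=\{y\in\Sx:|y-x|\le r\}$ and $Q_z=\Sx_1(z)$.

Let $W$ be a centred Gaussian process on $\Sx$ with semivariogram $\delta(x,y)=\frac12\Var(W(x)-W(y))$. Let $W_j$ be independent copies of $W$, and let $\xi_j$ be the points of an independent Poisson process on $(0,\infty)$ with intensity $\xi^{-2}d\xi$. The Brown--Resnick process is
\[
\eta(x)=\bigvee_{j=1}^\infty\xi_j\exp\{W_j(x)-\tfrac12\Var W(x)\}.
\]
We work with $X=\log\eta$, which has standard Gumbel margins, and write $X_A$ for its restriction to $A\subset\Sx$. Thus $X$ is the pointwise maximum of a Poisson process of spectral functions $\phi\in\R^\Sx$. For every $z\in\Sx$, its intensity $\mu$ satisfies
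\begin{equation}\label{palm}
\int H\,d\mu=\int_\R\E H(t+G_z)\,e^{-t}dt,\qquad G_z(y)=W(y)-W(z)-\delta(y,z).
\end{equation}
This well-known formula follows by substituting $t=\phi(z)$ and changing the law of $W$ by the density $\exp\{W(z)-\frac12\Var W(z)\}$.

Split the coordinates into $q\ge1$ groups, $x=(x^1,\dots,x^q)$ with $x^k\in\R^{d_k}$. A \emph{contrast} is a finitely supported family $(w_y)_{y\in\Sx}$ with sum zero. The following condition is in force throughout.

\begin{condition}\label{cond}
There are $\alpha\in(0,2)$ and $c_0,C_0>0$ such that
\begin{enumerate}
\item[(1)] $\E\sup_{y\in Q_z}|W(y)-W(z)|\le C_0$ for all $z\in\Sx$;
\item[(2)] for every contrast $w$,
\[
\Var\Big(\sum_yw_yW(y)\Big)\ge c_0\sum_{k=1}^q\int_{\R^{d_k}}\Big|\sum_yw_ye^{i\langle\omega,y^k\rangle}\Big|^2\frac{d\omega}{\|\omega\|^{d_k+\alpha}(1+\|\omega\|)^2}.
\]
\end{enumerate}
\end{condition}

\begin{example}\label{ex}
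For $\beta\in(0,2)$ and $h\in\R^d$, $\|h\|^\beta$ is a constant multiple of $\int(1-\cos\langle\omega,h\rangle)\|\omega\|^{-d-\beta}d\omega$. Hence (2) holds for the model of \cite{DKS},
\begin{equation}\label{additive}
\delta(\boldsymbol h,u)=\theta_1\|\boldsymbol h\|^{\alpha_1}+\theta_2|u|^{\alpha_2},\qquad\theta_1,\theta_2>0,\quad\alpha_1,\alpha_2\in(0,2),
\end{equation}
where $(\boldsymbol h,u)$ is the space-time lag, with $q=2$ and $\alpha=\min(\alpha_1,\alpha_2)$. It holds with $q=1$ for $\delta(x,y)=\|M(x-y)\|^\alpha$ with an invertible matrix $M$. In both cases (1) follows from Dudley's entropy bound \cite{AT}, and the constants are uniform on compact parameter sets. The condition is preserved when any independent Gaussian process satisfying (1) is added to $W$. This covers non-stationary components, and a nugget effect if the points of $\Sx$ are uniformly separated.
\end{example}

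Positive constants $c,C$ may change from line to line. They depend only on $D$ and on the constants in the conditions assumed, and never on the set of observations. We write $\|\cdot\|_p$ for $L^p$ norms.

\begin{lemma}\label{basic}
Let $z,z'\in\Sx$ and $t\in\R$.
\begin{enumerate}
\item[(1)] $\|\exp\sup_{Q_z}G_z\|_2\le C$, $\ \mu(\sup_{Q_z}\phi>t)\le Ce^{-t}$, and $\mu(\inf_{Q_z}\phi>t)\ge ce^{-t}$.
\item[(2)] $\mu(\sup_{Q_z}\phi>t,\ \sup_{Q_{z'}}\phi>t)\le Ce^{-t}\exp(-c|z-z'|^\alpha)$.
\item[(3)] Let $\rho>0$ and $b(y)=\sum_k\beta_k((y^k-z^k)/\rho)$, where $\beta_k$ is smooth, is supported in $[-2,2]^{d_k}$, and has derivatives of orders $0,\dots,D+2$ bounded by $M$. The smallest $\sigma\ge0$ such that $|\sum w_yb(y)|^2\le\sigma^2\Var(\sum w_yW(y))$ for all contrasts satisfies
\[
\sigma\le CM\rho^{-\alpha/2}(1+\rho^{-1}).
\]
If $b(z)=0$ and $s\in\R$, the image of $\mu$ under $\phi\mapsto\phi-s-b$ has $\mu$-density $\exp(-s-\sigma Z-\sigma^2/2)$. Here $Z$ is a function of $\phi-\phi(z)$ which is standard normal under the law of $G_z$.
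\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $M_z=\sup_{Q_z}|W-W(z)|$. By Condition~\ref{cond}(1), $\delta(\cdot,z)\le C$ on $Q_z$, and the Borell--TIS inequality \cite{AT} bounds every exponential moment of $M_z$ uniformly in $z$. On $Q_z$ we have $-M_z-C\le G_z\le M_z$. By \eqref{palm} the two measures equal $e^{-t}\E\exp\sup_{Q_z}G_z$ and $e^{-t}\E\exp\inf_{Q_z}G_z$, and (1) follows.

(2) By (1) we may assume $|z-z'|\ge1$. Write $\delta=\delta(z,z')$ and $h=z-z'$. In Condition~\ref{cond}(2), choose $k$ with $\|h^k\|\ge|h|$ and integrate over $\|\omega\|\le1/\|h^k\|$ only. This gives $\delta\ge c|h|^\alpha$. Since $\sqrt{\delta(\cdot,\cdot)}$ satisfies the triangle inequality, $\sup_{Q_{z'}}G_z\le G_z(z')+M_{z'}+C\sqrt\delta$. By \eqref{palm} the measure in (2) equals
\[
e^{-t}\,\E\exp\min\Big(\sup_{Q_z}G_z,\sup_{Q_{z'}}G_z\Big)\le e^{-t+C\sqrt\delta}\,\E e^{(M_z+M_{z'}+G_z(z'))/2}.
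\]
As $G_z(z')\sim\mathcal N(-\delta,2\delta)$, H\"older's inequality bounds the last expectation by $C(\E e^{3G_z(z')/4})^{2/3}=Ce^{-\delta/8}$.

(3) Fourier inversion, the Cauchy--Schwarz inequality and Condition~\ref{cond}(2) give
\[
\sigma^2\le C\sum_k\int\rho^{2d_k}|\hat\beta_k(\rho\omega)|^2\|\omega\|^{d_k+\alpha}(1+\|\omega\|)^2d\omega\le CM^2\rho^{-\alpha}(1+\rho^{-1})^2.
\]
If $b(z)=0$, then $\sigma$ is the Cameron--Martin norm of $b$ for $W-W(z)$. So the law of $G_z-b$ has density $\exp(-\sigma Z-\sigma^2/2)$ with respect to that of $G_z$. Shifting $t$ in \eqref{palm} contributes the factor $e^{-s}$.
\end{proof}

\section{Vecchia likelihood estimation}\label{lik}

We first recall the approximation in general, and then describe the densities it requires in our model.

\subsection{Basics on the Vecchia likelihood}

Let $\Lambda=\{x_1,\dots,x_n\}\subset\Sx$ be listed in any order. Suppose that $X_A$ has a positive density $f_A$ for each $A\subset\Lambda$, and put $f_\emptyset=1$. With
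\[
B_i(r)=\{x_j:j<i,\ |x_j-x_i|\le r\},
\]
the \emph{Vecchia likelihood} of radius $r$ is the probability density
\begin{equation}\label{vdef}
f^{(r)}=\prod_{i=1}^n\frac{f_{B_i(r)\cup\{x_i\}}}{f_{B_i(r)}}.
\end{equation}
It describes a directed graphical model in which $x_i$ has parents $B_i(r)$, and $f^{(\infty)}=f_\Lambda$. Write $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. Taking logarithms in \eqref{vdef} gives
\begin{equation}\label{chain}
\KL(f_\Lambda\,\|\,f^{(r)})=\sum_{i=1}^nI\big(X(x_i);X_{B_i(\infty)}\mid X_{B_i(r)}\big).
\end{equation}

\subsection{Application to spatio-temporal max-stable random fields}\label{appl}

For finite $B\subset\Sx$ and $x\in\Sx\setminus B$, define the kriging variance of the underlying Gaussian process by
\[
v(x\mid B)=\inf\Big\{\Var\Big(W(x)-\sum_{y\in B}w_yW(y)\Big):\sum_{y\in B}w_y=1\Big\}.
\]
Put $v_\Lambda=\min_{x\in\Lambda}v(x\mid\Lambda\setminus\{x\})$ and suppose $v_\Lambda>0$. For $A\subset\Lambda$, \eqref{palm} shows that the marginal of $\mu$ on $\R^A$ has a density $\lambda_A(\phi)$, equal to $e^{-\phi(z)}$ times a normal density in the increments $\phi-\phi(z)$, for any $z\in A$. By \cite[Theorem~3.1]{DE13}, see also \cite[Section~2]{DEO},
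\begin{equation}\label{density}
f_A(\zeta)=e^{-V(\zeta)}\sum_\tau\prod_{T\in\tau}\omega_T(\zeta),\qquad
\omega_T(\zeta)=\int_{\phi_{A\setminus T}<\zeta_{A\setminus T}}\lambda_A(\zeta_T,\phi_{A\setminus T})\,d\phi_{A\setminus T}.
\end{equation}
The sum runs over the partitions $\tau$ of $A$, and $V(\zeta)=\mu(\phi_A\not\le\zeta)=\sum_{z\in A}\omega_{\{z\}}(\zeta)$. Each $\omega_T$ is $\lambda_T(\zeta_T)$ times a normal distribution function of dimension $|A\setminus T|$. The sum can be computed in $O(3^{|A|})$ operations by recursion over subsets, splitting off the block that contains the first element.

For the results on computation and efficiency we use the following sampling scheme.

\begin{condition}\label{design}
There are $s_0,v_0,C_1>0$ such that $v_\Lambda\ge v_0$, and $|x-y|\ge s_0$ and $\delta(x,y)\le C_1|x-y|^2$ for all distinct $x,y\in\Lambda$.
\end{condition}

\begin{remark}\label{nondeg}
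If $q=1$, separation alone implies $v_\Lambda\ge c\min(1,s_0)^{\alpha+2}$. To see this, apply Lemma~\ref{basic}(3) with $\rho=\min(1,s_0)/3$ to a bump that equals one at $x$. A nugget effect also bounds $v_\Lambda$ from below. The model \eqref{additive} without nugget is degenerate on a space-time grid. With positive probability one spectral function attains the maximum at all four corners of a rectangle, and then $X(\boldsymbol s,t)+X(\boldsymbol s',t')=X(\boldsymbol s,t')+X(\boldsymbol s',t)$. So $X_\Lambda$ has no Lebesgue density. Section~\ref{screening} covers this model as it stands, while the results on likelihoods apply to it once a nugget of any size is added.
\end{remark}

\section{The screening effect}\label{screening}

In this section no assumption is made on the observation sites.

\subsection{A regeneration property of max-stable processes}

For a constant $a>0$ and an independent copy $X^*$, the process $(X-a)\vee(X^*+\log(1-e^{-a}))$ has the law of $X$. We show that such a decomposition survives, up to a small error, when $a$ increases from zero to a very large value across an annulus. Fix $x\in\R^D$ and abbreviate $\Sx_r=\Sx_r(x)$.

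\begin{proposition}\label{regen}
For every $r>0$ there are a deterministic function $a\ge0$ and a random field $X'$ on $\Sx_{4r}$, independent of $X$, such that $\tilde X=(X-a)\vee X'$ has the following properties.
\begin{enumerate}
\item[(1)] The laws of $\tilde X$ and $X_{\Sx_{4r}}$ are within $Ce^{-cr^\kappa}$ in total variation.
\item[(2)] $\tilde X=X$ on $\Sx_r$ with probability at least $1-Ce^{-cr^\kappa}$.
\item[(3)] $\tilde X=X'$ on $\Sx_{4r}\setminus\Sx_{2r}$ with probability at least $1-Ce^{-cr^\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $x=0$ and, by increasing $C$, assume that $r$ is large. Define $\rho$, $K$ and $u$ by
\[
r=3\rho^{1+\alpha},\qquad K=\rho^\alpha=(r/3)^\kappa,\qquad u=-\log K.
\]
Powers of $r$ are absorbed in bounds of the form $Ce^{-cK}$.

\emph{Step 1: the shift.} Fix a smooth $F\ge0$ with $F(t)=0$ for $t\le0$ and $F(t)=e^t$ for $t\ge1$. Put
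\[
a(y)=e^{-K}\sum_{j=1}^D\Big[F\Big(\frac{y_j-r}{\rho}\Big)+F\Big(\frac{-y_j-r}{\rho}\Big)\Big]=\sum_{k=1}^qa_k(y^k),
\]
where $a_k\ge0$ collects the terms of the $k$th group. Since $r/\rho=3K$,
\begin{equation}\label{avalues}
a(y)=0\ \text{ for }|y|\le r,\qquad a(y)\ge e^{2K}\ge2K\ \text{ for }|y|>2r.
\end{equation}
We have $|F^{(i)}(s+t)|\le C(F(s)+1)$ for $s\in\R$, $|t|\le2$ and $0\le i\le D+2$. Hence, for every $z$, the derivatives of $t\mapsto a_k(z^k+\rho t)$ of these orders are bounded on $[-2,2]^{d_k}$ by
\begin{equation}\label{aderiv}
C\big(a(z)+e^{-K}\big).
\end{equation}

\emph{Step 2: the shifted intensity is almost dominated by the original one.} Let $\Omega$ be the set of functions $\Sx_{4r}\to[u,\infty)$ that are not identically $u$. For a function $g\ge0$, let $\mu_g$ be the image of $\mu$ under $\phi\mapsto(\phi-g)\vee u$, restricted to $\Omega$. Choose $\mathcal Z\subset\Sx_{4r}$ with $|\mathcal Z|\le Cr^D$ such that the sets $Q_z$, $z\in\mathcal Z$, cover $\Sx_{4r}$. Let $\Omega_z\subset\Omega$ consist of the functions that exceed $u$ somewhere on $Q_z\cap\Sx_{4r}$. The sets $\Omega_z$ cover $\Omega$, so $\mu_g$ is finite by Lemma~\ref{basic}(1). Let $\nu=(\mu_a-\mu_0)_+$ be the positive part of the signed measure $\mu_a-\mu_0$. We claim that
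\begin{equation}\label{excess}
\nu(\Omega)\le Ce^{-cK}.
\end{equation}
It suffices to show $\mu_a(E)-\mu_0(E)\le Ce^{-cK}$ for $z\in\mathcal Z$ and measurable $E\subset\Omega_z$. We distinguish two cases, using a constant $c_1>0$ chosen below.

Suppose first that $a(z)>c_1K$. By \eqref{aderiv}, $a\ge a(z)/2$ on $Q_z$ when $r$ is large. Lemma~\ref{basic}(1) then gives $\mu_a(E)\le CKe^{-c_1K/2}$.

Now suppose that $a(z)\le c_1K$. Fix smooth functions $0\le\chi_k\le1$, equal to one on $[-1,1]^{d_k}$ and supported in $[-2,2]^{d_k}$. Put
\[
b(y)=\sum_{k=1}^q\chi_k\Big(\frac{y^k-z^k}{\rho}\Big)\big(a_k(y^k)-a_k(z^k)\big),\qquad g=a(z)+b.
\]
Then $b(z)=0$, $g\ge0$, and $g(y)=a(y)$ for $|y-z|\le\rho$. The functions $(\phi-a)\vee u$ and $(\phi-g)\vee u$ therefore agree unless $\phi(y)>u$ at some $y\in\Sx_{4r}$ with $|y-z|>\rho$. Either of them can lie in $E$ only if $\sup_{Q_z}\phi>u$. By Lemma~\ref{basic}(2),
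\begin{equation}\label{local}
|\mu_a(E)-\mu_g(E)|\le Cr^DK\exp\{-c(\rho-1)^\alpha\}\le Ce^{-cK}.
\end{equation}
By Lemma~\ref{basic}(3) and \eqref{aderiv}, the shift by $g$ multiplies $\mu$ by
\[
L=\exp\{-a(z)-\sigma Z-\sigma^2/2\},\qquad\sigma\le C_2\big(a(z)+e^{-K}\big)K^{-1/2},
\]
where $C_2$ does not depend on $c_1$. Using \eqref{palm}, the Cauchy--Schwarz inequality and Lemma~\ref{basic}(1),
\begin{equation}\label{tilt}
\mu_g(E)-\mu_0(E)\le\int_{\{\sup_{Q_z}\phi>u\}}(L-1)_+\,d\mu
=K\,\E\big[e^{\sup_{Q_z}G_z}(L-1)_+\big]\le CK\|(L-1)_+\|_2.
\end{equation}
If $a(z)\le e^{-K}$, then $\|(L-1)_+\|_2\le(e^{\sigma^2}-1)^{1/2}\le Ce^{-K}$. Otherwise $\sigma\le2C_2a(z)K^{-1/2}$. With the choice $c_1=1/(8C_2^2)$ this implies $\sigma^2\le a(z)/2$, so that $\|L\|_4=\exp\{-a(z)+3\sigma^2/2\}\le1$. Moreover, $L>1$ requires $-Z>\sqrt K/(2C_2)$. Hence
\[
\|(L-1)_+\|_2\le\|L\|_4\,P(L>1)^{1/4}\le e^{-cK}.
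\]
Together with \eqref{local} and \eqref{tilt}, this proves \eqref{excess}.

\emph{Step 3: the new spectral functions.} Let $X'$ be the maximum of $u$ and the points of a Poisson process on $\Omega$ with intensity $(\mu_0-\mu_a)_+$, independent of the spectral functions of $X$. Then $\tilde X$ is the maximum of $u$ and a Poisson process with intensity
\[
\mu_a+(\mu_0-\mu_a)_+=\mu_0+\nu.
\]
Intensity $\mu_0$ alone would produce $X\vee u$. So the laws of $\tilde X$ and $X\vee u$ are within $\nu(\Omega)$ in total variation. By Lemma~\ref{basic}(1),
\begin{equation}\label{range}
P\Big(\inf_{\Sx_{4r}}X\le u\Big)\le Cr^De^{-cK},\qquad
P\Big(\sup_{\Sx_{4r}}X>u+2K\Big)\le Cr^DKe^{-2K}.
\end{equation}
The first bound and \eqref{excess} give (1). The second bound and \eqref{avalues} give (3).

For (2), let $E_0\subset\Omega$ consist of the functions that exceed $u$ somewhere on $\Sx_r$. Since $a=0$ there, $\mu_a(E_0)=\mu_0(E_0)$, and so $(\mu_0-\mu_a)_+(E_0)=\nu(E_0)$. Thus $X'=u$ on $\Sx_r$ with probability at least $1-\nu(\Omega)$, and (2) follows from \eqref{range}.
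\end{proof}

\subsection{Screening for arbitrary observation sites}

\begin{theorem}\label{screen}
Assume Condition~\ref{cond}. Let $x\in\R^D$, $r>0$ and $B\subset\Sx$. Put $U=X_{\Sx_r(x)}$ and $B'=B\cap\Sx_{2r}(x)$.
\begin{enumerate}
\item[(1)] If $B$ is bounded, there is a random field $\hat X_B$, which is a function of $X_{B'}$ and of randomness independent of $X$, such that
\[
\TV\big(\operatorname{law}(U,\hat X_B),\ \operatorname{law}(U,X_B)\big)\le Ce^{-cr^\kappa}.
\]
\item[(2)] For arbitrary $B$ and every measurable $\gamma$ with values in $[0,1]$,
\[
\E\big(\E[\gamma(U)\mid X_B]-\E[\gamma(U)\mid X_{B'}]\big)^2\le Ce^{-cr^\kappa}.
\]
\end{enumerate}
The constants do not depend on $x$, $B$ or $\gamma$.
\end{theorem}

\begin{proof}
We may assume $r\ge1$. Suppose first that $B\subset\Sx_{4r}$. With the notation of Proposition~\ref{regen}, put $\hat X=(X-a)\vee X'$ on $B'$ and $\hat X=X'$ on $B\setminus B'$. This uses $X$ only through $X_{B'}$. By parts (2) and (3) of the proposition, $(U,\hat X_B)=(\tilde X_{\Sx_r},\tilde X_B)$ outside an event of probability $Ce^{-cr^\kappa}$. By part (1), the law of the latter pair is within $Ce^{-cr^\kappa}$ of the law of $(U,X_B)$.

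For general bounded $B$, apply this construction with radius $2^jr$, $j=0,1,\dots$. It yields a Markov kernel from the values on $B\cap\Sx_{2^{j+1}r}$ to the values on $B\cap\Sx_{2^{j+2}r}$. Compose these kernels until $B$ is exhausted. Markov kernels do not increase total variation, so the total error is at most $\sum_jC\exp\{-c(2^jr)^\kappa\}\le Ce^{-cr^\kappa}$. This proves (1).

For (2), let $B$ be bounded and write $h(X_B)=\E[\gamma(U)\mid X_B]$ with $0\le h\le1$. Since $h(\hat X_B)$ is a randomized predictor based on $X_{B'}$,
\[
\E\big(\gamma(U)-\E[\gamma(U)\mid X_{B'}]\big)^2\le\E\big(\gamma(U)-h(\hat X_B)\big)^2\le\E\big(\gamma(U)-h(X_B)\big)^2+Ce^{-cr^\kappa}.
\]
The claim follows by Pythagoras' theorem. It extends to unbounded $B$ by martingale convergence.
\end{proof}

By (1), in every prediction problem for $U$ with a loss in $[0,1]$, the remote observations reduce the optimal risk by at most $Ce^{-cr^\kappa}$. Part (2) includes prediction from the entire past of a space-time process.

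\begin{remark}\label{lower}
The exponent $\kappa$ cannot be replaced by any number larger than $\alpha$. Let $\delta(x,y)=\|x-y\|^\alpha$, $B=\{y\}$ with $|x-y|=3r$, and $\gamma(U)=1\{X(x)\le0\}$. The tail dependence coefficient is $\chi=2(1-\Phi(\sqrt{\delta(x,y)/2}))$, with $\Phi$ the standard normal distribution function, and
\[
\Cov(\gamma(U),1\{X(y)\le0\})=e^{-2}(e^\chi-1)\ge ce^{-Cr^\alpha}.
\]
So the left-hand side in (2) is at least $ce^{-Cr^\alpha}$. In particular, the decay is not exponential when $\alpha<1$. We do not know the optimal exponent in $[\kappa,\alpha]$.
\end{remark}

\section{Convergence of the Vecchia likelihood}\label{convergence}

To pass from bounded losses to likelihoods, we need a bound on conditional densities that does not depend on the number of observations.

\begin{lemma}\label{conddens}
Let $B$ be finite and non-empty, and let $v=v(x\mid B)>0$. Then $X(x)$ has a conditional density $p(y\mid X_B)$, and $\E\int p(y\mid X_B)^2dy\le1+v^{-1/2}$.
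\end{lemma}

\begin{proof}
Use \eqref{palm} with $z\in B$. The spectral functions satisfy $\phi_i(x)=t_i+\sqrt v\,N_i$, where $t_i$ is a function of $\phi_i|_B$, and the $N_i$ are independent standard normal given all these restrictions. The $t_i$ form a Poisson process, with intensity $\varpi$ say. Let $n_v$ and $\Phi_v$ be the density and distribution function of $\mathcal N(0,v)$. Then $\int n_v(y-t)\varpi(dt)=e^{-y}$ and $\E\prod_i\Phi_v(y-t_i)=\exp(-e^{-y})$. Given all $\phi_i|_B$, the variable $X(x)$ has density
\[
\bar p(y)=\sum_in_v(y-t_i)\prod_{j\ne i}\Phi_v(y-t_j).
\]
Since $\Phi_v\le1$, we have $\bar p(y)^2\le\sum_{i,k}n_v(y-t_i)n_v(y-t_k)\prod_{j\ne i,k}\Phi_v(y-t_j)$. Applying the Mecke formula to the diagonal and off-diagonal terms, and using $n_v\le v^{-1/2}$,
\[
\E\bar p(y)^2\le(v^{-1/2}e^{-y}+e^{-2y})\exp(-e^{-y}).
\]
The right-hand side integrates to $v^{-1/2}+1$. Finally $p(y\mid X_B)=\E[\bar p(y)\mid X_B]$, so Jensen's inequality applies.
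\end{proof}

\subsection{The approximate Markov property}

\begin{theorem}\label{markov}
Assume Condition~\ref{cond}. Let $r\ge1$, let $B$ be finite with $v=v(x\mid B)>0$, and put $B'=B\cap\Sx_r(x)$. Then
\begin{equation}\label{cmi}
I(X(x);X_B\mid X_{B'})\le C\big(1+\log_+(1/v)\big)e^{-cr^\kappa}.
\end{equation}
If a finite set $\Lambda$ with $v_\Lambda>0$ is the disjoint union of $A_1$, $A_2$ and $B$, and the distance between $A_1$ and $A_2$ exceeds $r$, then
\[
I(X_{A_1};X_{A_2}\mid X_B)\le C|A_1|\big(1+\log_+(1/v_\Lambda)\big)e^{-cr^\kappa}.
\]
\end{theorem}

\begin{proof}
We may assume $B\neq\emptyset$. Let $f_0$ be the standard Gumbel density, and put $L(y,X_B)=p(y\mid X_B)/f_0(y)$ and $L=L(X(x),X_B)$. Then $I(X(x);X_B)=\E\log L$. By H\"older's inequality and Lemma~\ref{conddens},
\begin{equation}\label{third}
\E L^{1/3}\le\big(\E\,p(X(x)\mid X_B)\big)^{1/3}\Big(\int f_0^{1/2}\Big)^{2/3}\le C(1+v^{-1/2})^{1/3}.
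\end{equation}
In particular, the mutual information is finite. Put $M=r+\log(1+v^{-1/2})$ and
\[
L_M(y,\zeta)=e^{-M}+(1-e^{-M})\min\{L(y,\zeta),e^M\}.
\]
Then $|\log L_M|\le M$ and $\int L_M(y,\zeta)f_0(y)\,dy\le1$ for all $\zeta$. Let $\hat X_B$ be given by Theorem~\ref{screen}(1) with radius $r/2$. We use in turn the data processing inequality, the variational formula for relative entropy, and that theorem:
\[
I(X(x);X_{B'})\ge I(X(x);\hat X_B)\ge\E\log L_M(X(x),\hat X_B)\ge\E\log L_M(X(x),X_B)-CMe^{-cr^\kappa}.
\]
Next, $\log L_M\ge\log L-(\log L-M)_+-2e^{-M}$. Since $t_+\le3e^{t/3}$, \eqref{third} gives
\[
\E(\log L-M)_+\le3e^{-M/3}\,\E L^{1/3}\le Ce^{-r/3}.
\]
Hence $I(X(x);X_B)-I(X(x);X_{B'})\le CMe^{-cr^\kappa}$, which proves \eqref{cmi}.

For the second claim, order $A_1$ and let $B_x$ be the union of $B$ and the predecessors of $x$ in $A_1$. By the chain rule the left-hand side equals
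\[
\sum_{x\in A_1}\big[I(X(x);X_{B_x\cup A_2})-I(X(x);X_{B_x})\big].
\]
The set $B_x$ contains $(B_x\cup A_2)\cap\Sx_r(x)$, so \eqref{cmi} bounds each term.
\end{proof}

Combining \eqref{chain} with \eqref{cmi}, we obtain the rate of the Vecchia approximation.

\begin{theorem}\label{vecchia}
Assume Condition~\ref{cond}. For every set $\Lambda$ of $n$ sites with $v_\Lambda>0$, every ordering and every $r\ge1$,
\[
\KL(f_\Lambda\,\|\,f^{(r)})\le Cn\big(1+\log_+(1/v_\Lambda)\big)e^{-cr^\kappa}.
\]
\end{theorem}

For $q=1$, Remark~\ref{nondeg} shows that the design enters this bound only through $n$ and the logarithm of the smallest distance between two sites.

\subsection{Likelihood evaluation, conditional simulation and posterior distributions}

We count arithmetic operations and evaluations of elementary functions on real numbers, with the values of $\delta$ given.

\begin{corollary}\label{compute}
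Assume Conditions~\ref{cond} and~\ref{design}. Let $\varepsilon\in(0,1)$, $\ell=2+\log(n/\varepsilon)$ and $r=C\ell^{1/\kappa}$ with $C$ large enough. Then every site has at most $C\ell^{D/\kappa}$ parents in \eqref{vdef}, and the following hold.
\begin{enumerate}
\item[(1)] $\E|\log f_\Lambda(X_\Lambda)-\log f^{(r)}(X_\Lambda)|\le\varepsilon$. There is a deterministic algorithm which uses $\exp(C\ell^{1+D/\kappa})$ operations and, on input $X_\Lambda$, returns $\log f_\Lambda(X_\Lambda)$ with error at most $\varepsilon$, with probability at least $1-\varepsilon$.
\item[(2)] Let $X_B$, $B\subset\Lambda$, be observed. Simulate the other sites one by one, each from its conditional law given the observed and already simulated values within distance $r$. The expected Kullback--Leibler divergence of the exact conditional law of $X_{\Lambda\setminus B}$ from the law of the output is at most $\varepsilon$.
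\item[(3)] Let $\delta$ depend measurably on a parameter $\psi$ with an arbitrary prior, and let both conditions hold uniformly in $\psi$. Under the joint law of $(\psi,X_\Lambda)$, the expected total variation distance between the posteriors computed from $f_\Lambda$ and from $f^{(r)}$ is at most $\varepsilon$.
\end{enumerate}
\end{corollary}

\begin{proof}
Separation bounds the number of parents by $m=Cr^D$. By Theorem~\ref{vecchia} we can arrange that $\KL=\KL(f_\Lambda\,\|\,f^{(r)})\le\varepsilon^4/100$.

(1) Let $Y=\log(f_\Lambda/f^{(r)})(X_\Lambda)$. By Pinsker's inequality, $\E Y_-\le\E(e^{-Y}-1)_+\le\sqrt{\KL/2}$. Hence $\E|Y|\le\KL+\sqrt{2\KL}\le\varepsilon^2/4$. With probability at least $1-\varepsilon$ we therefore have both $|Y|\le\varepsilon/2$ and $\max_\Lambda|X|\le2\ell$. It remains to evaluate $\log f^{(r)}$ to accuracy $\varepsilon/2$ on this event.

There are at most $2n$ densities \eqref{density} to compute, each with $|A|\le m+1$. All terms are positive and $V\le(m+1)e^{2\ell}$, so it suffices to compute each $\omega_T$ with relative error $e^{-C\ell}$. By Condition~\ref{design}, the covariance matrix in $\lambda_A$ has eigenvalues between $v_0/|A|$ and $\ell^C$. Thus $\log\lambda_A$ is a quadratic polynomial with coefficients at most $\ell^C$, and $\omega_T\ge\exp(-\ell^C)$. By Gaussian tail bounds the integral defining $\omega_T$ may be restricted to a box of side $\ell^C$, on which $\log\lambda_A$ is $\ell^C$-Lipschitz. A Riemann sum with mesh $e^{-C\ell}$ then has the required accuracy, and it has $e^{C\ell m}$ terms. Including the recursion of Section~\ref{appl}, the total cost is $e^{C\ell m}$.

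(2) List the sites of $B$ first. The expected divergence is the part of the sum \eqref{chain} that belongs to the sites outside $B$.

(3) By Pinsker's inequality, the two joint laws of $(\psi,X_\Lambda)$ are within $\varepsilon/2$ in total variation. So are their marginals for $X_\Lambda$. The triangle inequality gives the claim.
\end{proof}

These statements concern data generated by the model; we make no claim about arbitrary data vectors. The running time is quasi-polynomial, and we do not know whether polynomial time is possible in this generality.

\section{Efficiency of the Vecchia likelihood}\label{eff}

We now keep $r$ fixed, so that \eqref{vdef} consists of $O(n)$ densities of bounded dimension, as does the pairwise likelihood of \cite{DKS}. Gradients are taken with respect to the parameter.

\begin{condition}\label{smooth}
The semivariogram $\delta_\psi$ is indexed by a ball $\Psi\subset\R^p$ centred at the true parameter $\psi^*$. Conditions~\ref{cond} and~\ref{design} hold uniformly on $\Psi$. The map $\psi\mapsto\delta_\psi(x,y)$ is twice continuously differentiable, with first and second derivatives bounded by $C_1(1+|x-y|)^{C_1}$.
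\end{condition}

This holds on separated sites for the models of Example~\ref{ex}, with a nugget in the case of \eqref{additive} and with $\alpha$ the smallest exponent occurring in $\Psi$. Constants may now also depend on $p$ and on the radius of $\Psi$. We need a crude moment bound, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{moments}
Let $A\subset\Lambda$ have diameter at most $R$, where $R\ge2$. Then $f_A$ is twice continuously differentiable in $\psi$, and $\E_\psi\|\nabla^j\log f_A(X_A)\|^4\le R^C$ for $j=1,2$ and all $\psi\in\Psi$.
\end{lemma}

In particular, $\int f_A=1$ may be differentiated under the integral sign, so all scores are centred. Let $S=\nabla\log f_\Lambda(X_\Lambda)$ and $S_r=\nabla\log f^{(r)}(X_\Lambda)$, evaluated at $\psi^*$. The Fisher information and the Godambe information of the Vecchia likelihood are
\[
\mathcal I=\Var S,\qquad\mathcal J_r=\Cov(S,S_r)(\Var S_r)^{-1}\Cov(S_r,S),
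\]
with a generalized inverse if necessary. Here $\Cov(S_r,S)$ is the expected negative Hessian of $\log f^{(r)}$, so $\mathcal J_r$ is the inverse of the usual sandwich covariance matrix.

\begin{theorem}\label{efficiency}
Assume Condition~\ref{smooth}. For every $n$, every ordering and every $r\ge1$,
\[
\E\|S-S_r\|^2\le Cne^{-cr^\kappa}.
\]
Consequently $\mathcal I-\mathcal J_r$ is non-negative definite and has norm at most $Cne^{-cr^\kappa}$.
\end{theorem}

\begin{proof}
Fix $i$ and $R\ge1$, and write $x=x_i$, $B=B_i(2R)$ and $B'=B_i(R)$. Consider the two densities
\[
p_\psi=f_{B\cup\{x\}},\qquad\tilde p_\psi=f_Bf_{B'\cup\{x\}}/f_{B'},
\]
and put $h_\psi=\sqrt{p_\psi}-\sqrt{\tilde p_\psi}$ and $\Delta_i^R=\nabla\log p_{\psi^*}-\nabla\log\tilde p_{\psi^*}$. Norms of $h$ and its derivatives refer to Lebesgue measure. By Theorem~\ref{markov}, for all $\psi\in\Psi$,
\[
\|h_\psi\|_2^2\le\KL(p_\psi\,\|\,\tilde p_\psi)\le Ce^{-cR^\kappa}.
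\]
Under $\tilde p_\psi$, the values on $B$ and the values on $B'\cup\{x\}$ each have the same law as under $p_\psi$. Lemma~\ref{moments} therefore gives
\[
\|\nabla^2h_\psi\|_2\le CR^C,\qquad\int\|\nabla\log\tilde p_\psi\|^4(p_\psi+\tilde p_\psi)\le CR^C.
\]
By Taylor's formula, for every $t>0$ up to the radius of $\Psi$,
\[
\|\nabla h_{\psi^*}\|_2\le Ct^{-1}\sup_\psi\|h_\psi\|_2+CtR^C.
\]
Choosing $t$ to be a small multiple of $\sup_\psi\|h_\psi\|_2^{1/2}$ yields $\|\nabla h_{\psi^*}\|_2\le Ce^{-cR^\kappa}$. At $\psi^*$ we have $\Delta_i^R\sqrt p=2\nabla h-h\nabla\log\tilde p$, and by the Cauchy--Schwarz inequality $\|h\nabla\log\tilde p\|_2^2\le CR^C\|h\|_2$. Hence
\begin{equation}\label{delta}
\E\Delta_i^R=0,\qquad\E\|\Delta_i^R\|^2\le Ce^{-cR^\kappa},\qquad\E\|\Delta_i^R\|^4\le CR^C.
\end{equation}

Next we sum over $i$. The variable $\Delta_i^R$ depends on at most $CR^D$ sites, all within distance $2R$ of $x_i$. For the at most $CR^D$ indices $l$ with $|x_l-x_i|\le8R$, we bound $|\E\langle\Delta_i^R,\Delta_l^R\rangle|$ by the second estimate in \eqref{delta}. For the other indices we use \cite[Corollary~2.2]{DE12}: the $\beta$-mixing coefficient of $X_{A_1}$ and $X_{A_2}$, for disjoint finite sets, is at most
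\[
4\sum_{y\in A_1}\sum_{y'\in A_2}\mu(\phi(y)>0,\ \phi(y')>0).
\]
Covariances are bounded by a constant times the square root of this coefficient times the two $L^4$ norms \cite[Section~1.2.2]{Doukhan}. With Lemma~\ref{basic}(2) we obtain
\[
|\E\langle\Delta_i^R,\Delta_l^R\rangle|\le CR^C\exp(-c|x_i-x_l|^\alpha),\qquad|x_l-x_i|>8R.
\]
Since the sites are separated and $\alpha>\kappa$, it follows that $\E\|\sum_i\Delta_i^R\|^2\le Cne^{-cR^\kappa}$.

By \eqref{vdef}, $S-S_r=\sum_{j\ge0}\sum_i\Delta_i^{2^jr}$, with finitely many non-zero terms. Minkowski's inequality gives the first claim. The matrix $\mathcal I-\mathcal J_r$ is the covariance of the residual in the linear regression of $S$ on $S_r$. It is therefore non-negative definite and bounded by $\Var(S-S_r)$.
\end{proof}

Whenever the smallest eigenvalue of $\mathcal I$ is of order $n$, the Vecchia likelihood thus has relative efficiency at least $1-Ce^{-cr^\kappa}$ in every direction, uniformly in the sample size.

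\appendix
\section{Proof of Lemma~\ref{moments}}\label{app}

We have $|A|\le R^C$. For $z\in A$, the covariance matrix of $(G_z(y))_{y\in A\setminus\{z\}}$ has entries $\delta(y,z)+\delta(y',z)-\delta(y,y')$. These entries, the means, and their first two derivatives are bounded by $R^C$. Every contrast on $A$ has variance at least $v_0\max_yw_y^2$, so the smallest eigenvalue is at least $v_0/|A|$. It follows that, for $j=1,2$,
\[
\|\nabla^j\log\lambda_A(\phi)\|\le R^CH_z(\phi),\qquad H_z(\phi)=1+\sum_{y\in A}(\phi(y)-\phi(z))^2.
\]
Moreover $\E H_z(G_z)^8\le R^C$. The parameter enters \eqref{density} only through non-degenerate normal densities, so we may differentiate twice under all integrals. By \eqref{palm},
\[
\|\nabla^jV(\zeta)\|\le\sum_{z\in A}\int_{\phi(z)>\zeta(z)}\|\nabla^j\lambda_A(\phi)\|\,d\phi\le R^C\sum_{z\in A}e^{-\zeta(z)}.
\]

Let $\tau$ be the partition of $A$ according to which spectral function attains the maximum, and let $\phi^T$ be the function belonging to the block $T$. By \cite[Theorem~3.1]{DE13}, the joint density of $X_A$, $\tau$ and $(\phi^T_{A\setminus T})_{T\in\tau}$ is the integrand in \eqref{density}, namely
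\[
g=e^{-V(X_A)}\prod_{T\in\tau}\lambda_A(\phi^T),
\]
on a set that does not depend on $\psi$. Hence $\nabla^jf_A/f_A=\E_\psi[\nabla^jg/g\mid X_A]$. Let $\phi^{[z]}$ denote the spectral function that attains the maximum at $z$. The bounds above give
\[
\|\nabla^j\log g\|\le R^C\sum_{z\in A}\big(e^{-X(z)}+H_z(\phi^{[z]})\big),\qquad j=1,2.
\]
Here $e^{-X(z)}$ is standard exponential, and by \eqref{palm} the function $\phi^{[z]}-X(z)$ has the law of $G_z$. So the right-hand side has eighth moment at most $R^C$. The lemma now follows from Jensen's inequality and the identity $\nabla^2\log f=\nabla^2f/f-(\nabla\log f)(\nabla\log f)^\top$, applied to $g$ and to $f_A$. \qed

\end{document}
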